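\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Hr}{\mathscr{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\rmi}{{\rm i}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\title[A short proof of the threshold LAP for Dirac systems]{A short proof of
the limiting absorption principle for long range Dirac systems at threshold
energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Boussaid and Gol\'enia on resolvent
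estimates at the thresholds of a Dirac operator with a small long range
potential, multi-center Coulomb interactions included. The two halves of the
spinor are dilated with different weights. The resulting commutator is a
bounded multiplication operator, and Mourre's differential inequality applies
to the Dirac operator itself. We also obtain the singular weights which were
left open in the multi-center case.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A free relativistic particle of mass $m>0$ and spin $1/2$ is described, in units
where Planck's constant and the speed of light are $1$, by the Dirac operator
\[
D_m:=\alpha\cdot P+m\beta \quad\mbox{in } \Hr:=L^2(\R^3;\C^{2\nu}).
\]
Here $\nu\geq2$, $P:=-\rmi\nabla$, and $\alpha_1,\alpha_2,\alpha_3$ and
$\alpha_4:=\beta$ are Hermitian matrices such that
\begin{equation}\label{e:clifford}
\alpha_j\alpha_k+\alpha_k\alpha_j=2\delta_{jk},\qquad j,k\in\{1,2,3,4\}.
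\end{equation}
No particular representation will be needed. The operator $D_m$ is self-adjoint
on the Sobolev space $\Hr^1$, and its spectrum is $\R\setminus(-m,m)$. The
energies $\pm m$ are its thresholds.

Place charges $z_1,\dots,z_n\in\R$, of any signs, at distinct points
$a_1,\dots,a_n\in\R^3$. With a coupling constant $\gamma\in\R$, the Hamiltonian
becomes
\begin{equation}\label{e:H}
H_\gamma:=D_m+\gamma\sum_{j=1}^n\frac{z_j}{|Q-a_j|}.
\end{equation}
For small $\gamma$ it is self-adjoint on $\Hr^1$, by the Hardy inequality and
the Kato--Rellich theorem; see \cite[Chapter 4]{Th} for larger couplings.
Embedded eigenvalues are excluded in \cite{BeG}, and the resolvent is estimated
away from $\pm m$ in \cite{GM}. The thresholds are harder, because infinitely
many eigenvalues may approach them from the gap. The free operator was treated
there in \cite{IM}, and the operator \eqref{e:H} by Boussaid and Gol\'enia in
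\cite{BG}. Our purpose is to simplify the proof of the latter result.

We first recall the commutator methods involved. The idea of deriving resolvent
bounds from the positivity of $[H,\rmi A]$ goes back to Putnam \cite{Pu} and
Kato \cite{Ka}. Mourre \cite{Mo} adds a small imaginary multiple of the
commutator to $H$ and then removes it by a differential inequality. Boutet de
Monvel and M\u{a}ntoiu \cite{BM} showed that this works for commutators which
are only non-negative and injective. For Schr\"odinger operators with slowly
decaying potentials, Fournais and Skibsted \cite{FS} and Richard \cite{Ri}
reach the energy zero by using $[H,\rmi A]-cH$, where $A$ generates dilations
and $0<c<2$. For potentials which are homogeneous of degree zero, see \cite{He}.

In \cite{BG}, half of the spinor is eliminated. This leaves a non self-adjoint
operator of second order which depends on the spectral parameter. Richard's
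theory is extended to families of such operators, and the estimate is carried
back to $H_\gamma$ with momentum cut-offs and commutator expansions. We know of
no later proof. The recent elementary method of \cite{AI} works away from the
thresholds, and the smoothing estimates of \cite{CFP} exclude an electrostatic
Coulomb tail when $m>0$.

We keep the first order operator and replace the number $c$ by the matrix $N$
which equals $c$ on $\ker(\beta-1)$ and $2-c$ on $\ker(\beta+1)$. For
$K=D_m+\gamma v$, consider formally
\[
M:=[K,\rmi A]-\tfrac12\big(N(K-\lambda)+(K-\lambda)N\big).
\]
The derivatives cancel, so $M$ is a multiplication operator. If $v$ is close to
a homogeneous function of degree $-c$ and $\lambda\geq m$, then $M$ is
non-negative up to a small term controlled by the Hardy inequality. Mourre's
regularization is now a bounded perturbation of $K$, and his argument can be
written out in a page. No abstract commutator theory, elimination or momentum
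cut-off is needed. We obtain \cite[Theorem 1.2]{BG}, with an arbitrary $\delta$.

\begin{theorem}\label{t:main}
Let $H_\gamma$ be given by \eqref{e:H}. Let $\delta>0$ and
$\Ic:=[-m-\delta,-m]\cup[m,m+\delta]$. There are $\kappa,C>0$ such that
\begin{equation}\label{e:main}
\sup_{\lambda\in\Ic,\ \e>0,\ |\gamma|\leq\kappa}
\big\|\langle Q\rangle^{-1}(H_\gamma-\lambda-\rmi\e)^{-1}
\langle Q\rangle^{-1}\big\|\leq C.
\end{equation}
For $|\gamma|\leq\kappa$, the operator $H_\gamma$ has no eigenvalue in $\Ic$,
in particular none at $\pm m$, and
\begin{equation}\label{e:kato}
\int_\R\big\|\langle Q\rangle^{-1}e^{-\rmi tH_\gamma}E_\Ic(H_\gamma)f\big\|^2dt
\leq 2C\|f\|^2,\qquad f\in\Hr.
\end{equation}
\end{theorem}

The proof covers a larger class of potentials, see Theorem \ref{t:general}. This
class contains that of \cite[Theorem 4.1]{BG}, provided the virial hypothesis
(H2) there is read with an absolute value. The argument of \cite{BG} uses it in
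that form, and without the absolute value the statement is false, see Remark
\ref{r:H2}. Theorem \ref{t:singular} gives the weights
$\langle P\rangle^{-1/2}|Q|^{-1}$ of \cite[Theorem 4.2]{BG} for the whole class.
For several centers this was asked at the end of \cite[Section 4]{BG}. All
references to \cite{BG} are to the preprint of June 2009.

Most ingredients are borrowed. The quadratic estimate and the differential
inequality are Mourre's, in the weak form of \cite{BM,Ri}. As in \cite{BG}, we
absorb the virial of the potential by the Hardy inequality and add the local
singularities afterwards by perturbation. For $c=1$, the operator $M$ is the one
in the relativistic virial theorem \cite{Kalf}; see \cite{KOY} for results on
threshold eigenvalues. Rescaling the two halves of a spinor differently is
familiar from the non-relativistic limit \cite[Chapter 6]{Th}. What we add is
the use of this rescaling in the conjugate operator.

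Section \ref{s:red} contains the scaling identity and reduces the problem to a
bound on a quadratic form. That bound is proved in Section \ref{s:pos}. Section
\ref{s:main} states the general theorem and derives the results above. Appendix
\ref{s:app}, which is not used in the proofs, contains the counterexample.

\medskip\noindent
{\bf Notation:} Scalar products are antilinear in the first variable. The norm
of $\Hr^1$ is $\|\cdot\|_1$, and $E_J(H)$ is the spectral projection of $H$ on
$J$. We identify a function $F$ with the multiplication operator $F(Q)$, and set
$\langle x\rangle:=(1+|x|^2)^{1/2}$ and $\rho:=\langle Q\rangle$. Applied to a
potential, $x\cdot\nabla$ means $r\partial_r$ in polar coordinates. We put
$D_0:=\alpha\cdot P$, $P^\pm:=(1\pm\beta)/2$ and $u_\pm:=P^\pm u$. By
\eqref{e:clifford} and the Hardy inequality,
\begin{equation}\label{e:basic}
D_0P^\pm=P^\mp D_0,\qquad \|D_0u\|=\|\nabla u\|,\qquad
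\big\||Q|^{-1}u\big\|\leq2\|\nabla u\|,\qquad u\in\Hr^1.
\end{equation}

\section{Reduction of the problem}\label{s:red}

Fix $c\in[0,2)$ and $h\in L^\infty(S^2;\R)$. We first study the model operator
\begin{equation}\label{e:model}
K_\gamma:=D_m+\gamma v,\quad\mbox{where } v(x):=h(x/|x|)\langle x\rangle^{-c}
\mbox{ and } |\gamma|\leq1.
\end{equation}
The Coulomb case corresponds to $c=1$ and $h$ constant. All the functions
$(x\cdot\nabla)^kv$, $k\geq0$, are bounded, and
\begin{equation}\label{e:w}
w:=x\cdot\nabla v+cv=c\langle x\rangle^{-2}v\quad\mbox{satisfies}\quad
|w|+|x\cdot\nabla w|\leq C\langle x\rangle^{-2}.
\end{equation}

\subsection{The non unitary dilations}
For a matrix-valued function $Y$, set
\[
N:=cP^++(2-c)P^-,\qquad B:=x\cdot\nabla+\frac{3+N}{2},\qquad
\Dc Y:=x\cdot\nabla Y+NY.
\]

\begin{lemma}\label{l:scaling}
Let $Y$ commute with $\beta$ and be $\Cc^2$ in $r$, with $Y$, $x\cdot\nabla Y$
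and $(x\cdot\nabla)^2Y$ bounded. Suppose that $D_0+Y:\Hr^1\to\Hr$ is bijective,
with inverse $G$. Then, for $f\in\Cc^\infty_c(\R^3;\C^{2\nu})$,
\begin{equation}\label{e:scaling}
\langle G^*f,(\Dc Y)Gf\rangle=\langle Bf,Gf\rangle+\langle G^*f,Bf\rangle.
\end{equation}
\end{lemma}

\begin{proof}
Let $(U_sf)(x):=e^{s(3+N)/2}f(e^sx)$, so that
$(U_s^*f)(x)=e^{s(N-3)/2}f(e^{-s}x)$. Both operators are automorphisms of $\Hr$
and of $\Hr^1$. Since $D_0N=(2-N)D_0$, we have $D_0U_s^*=U_s^{-1}D_0$. Hence
\[
U_s(D_0+Y)U_s^*=D_0+Y^s,\quad\mbox{where } Y^s(x):=e^{sN}Y(e^sx).
\]
It follows that $\langle U_sf,(D_0+Y^s)^{-1}U_sf\rangle$ does not depend on $s$.
At $s=0$, the map $s\mapsto U_sf$ has derivative $Bf$ in $\Hr$, and
$s\mapsto Y^s$ has derivative $\Dc Y$ in $L^\infty$. Differentiating gives
\eqref{e:scaling}.
\end{proof}

\subsection{From a form bound to a resolvent bound}
The next section gives an estimate which costs one derivative on each side of
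the resolvent. The resolvent identity recovers them in the standard way.

\begin{lemma}\label{l:gain}
Let $a>0$ and $z\in\C\setminus\R$ with $|z|\leq a$. Set $G:=(K_\gamma-z)^{-1}$
and suppose that
\begin{equation}\label{e:form}
|\langle f,Gf\rangle|\leq a\|\rho f\|_1^2,\qquad
f\in\Cc^\infty_c(\R^3;\C^{2\nu}).
\end{equation}
Then $\|\rho^{-1}G\rho^{-1}\|_{\Bc(\Hr,\Hr^1)}\leq C$, where $C$ depends only on
$a$, $m$ and $\|h\|_\infty$.
\end{lemma}

\begin{proof}
By polarization and density,
$|\langle g,Gf\rangle|\leq2a\|\rho g\|_1\|\rho f\|_1$ for
$f,g\in\rho^{-1}\Hr^1$. On $\Hr^1$ we have
\begin{equation}\label{e:weight}
K_\gamma\rho^{-1}=\rho^{-1}(K_\gamma+b),\quad\mbox{where }
b:=\rmi\langle Q\rangle^{-2}\alpha\cdot Q\mbox{ and }\|b\|\leq1/2.
\end{equation}
Let $R:=(K_\gamma-\rmi)^{-1}$. By \eqref{e:weight}, the operators
$\rho R\rho^{-1}$ and $\rho R^*\rho^{-1}$ are the inverses of
$K_\gamma+b\mp\rmi$. These inverses exist and have norm at most $2$ by a Neumann
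series. By \eqref{e:basic}, they are also bounded by $C$ in $\Bc(\Hr,\Hr^1)$. The
identity
\[
G=R+(z-\rmi)R^2+(z-\rmi)^2RGR
\]
now shows that $T:=\rho^{-1}G\rho^{-1}$ satisfies $\|T\|\leq C$. Finally,
\eqref{e:weight} gives $(K_\gamma-b-z)T=\rho^{-2}$, so that $\|D_0T\|\leq C$.
\end{proof}

\section{Positive commutator estimates}\label{s:pos}

In this section $\delta>0$ is fixed, $\lambda\in[m,m+\delta]$, $\e\in(0,1]$ and
$|\gamma|\leq\kappa\leq1$. The constants depend only on $m$, $\delta$, $c$ and
$\|h\|_\infty$. We prove \eqref{e:form}.

\begin{theorem}\label{t:form}
There are $\kappa,C>0$ such that
\[
|\langle f,(K_\gamma-\lambda-\rmi\e)^{-1}f\rangle|\leq C\|\rho f\|_1^2,\qquad
f\in\Cc^\infty_c(\R^3;\C^{2\nu}).
\]
\end{theorem}

The commutator is the bounded Hermitian function
$M:=-\Dc(m\beta+\gamma v-\lambda)$, that is,
\begin{equation}\label{e:M}
M=\big(c(\lambda-m)-\gamma w\big)P^+
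+\big((2-c)(\lambda+m)-\gamma\,x\cdot\nabla v-\gamma(2-c)v\big)P^-.
\end{equation}
For $t\in[0,1]$ we define
\[
L_t:=K_\gamma-\lambda-\rmi\e-\rmi tM=D_0+Y_t,\qquad
Y_t:=m\beta+\gamma v-\lambda-\rmi\e-\rmi tM.
\]
The function $Y_t$ commutes with $\beta$ and is bounded uniformly in all the
parameters. Thus $L_t$ and $L_t^*=D_0+Y_t^*$ are closed with domain $\Hr^1$. We
measure $u\in\Hr^1$ by
\[
[u]^2:=c(\lambda-m)\|u_+\|^2+\|\nabla u_+\|^2+\|u_-\|^2.
\]

\begin{proposition}\label{p:quad}
There are $\kappa,C>0$ such that, if $u\in\Hr^1$ and $f=L_tu$ or $f=L_t^*u$,
then
\begin{equation}\label{e:quad}
\e\|u\|^2+t[u]^2\leq C\big(|\langle f,u\rangle|+\|f\|^2\big).
\end{equation}
Moreover, $L_t:\Hr^1\to\Hr$ is bijective.
\end{proposition}

\begin{proof}
Let $f=L_tu$; the other case is identical. Applying $P^-$ gives
$D_0u_+=f_--Y_tu_-$. Hence $\|\nabla u_+\|\leq\|f\|+C\|u_-\|$, and
\[
[u]^2\leq C\big(c(\lambda-m)\|u_+\|^2+(2-c)(\lambda+m)\|u_-\|^2+\|f\|^2\big).
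\]
By \eqref{e:M}, \eqref{e:w} and the Hardy inequality, the sum of the first two
terms in the bracket differs from $\langle u,Mu\rangle$ by at most
$C\kappa[u]^2$. For $\kappa$ small, we get
\[
[u]^2\leq C\big(\langle u,Mu\rangle+\|f\|^2\big).
\]
Since $\e\|u\|^2+t\langle u,Mu\rangle=|\Im\langle f,u\rangle|$ whenever the
left-hand side is non-negative, that side is always at most
$|\langle f,u\rangle|$. This proves \eqref{e:quad}. In particular
$\|u\|\leq C_\e\|f\|$, for $L_t$ and for $L_t^*$. So $L_t$ is injective and its
range is closed and dense.
\end{proof}

The same quantity controls the remaining terms.

\begin{proposition}\label{p:bounds}
For $u,g\in\Hr^1$ and $f\in\Cc^\infty_c(\R^3;\C^{2\nu})$,
\begin{equation}\label{e:bounds}
|\langle g,(\Dc M)u\rangle|\leq C[g][u]\quad\mbox{and}\quad
|\langle f,u\rangle|+|\langle Bf,u\rangle|\leq C\|\rho f\|_1[u].
\end{equation}
\end{proposition}

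\begin{proof}
The function $\Dc M$ is bounded and commutes with $\beta$. On the range of $P^+$
it equals $c^2(\lambda-m)-\gamma(x\cdot\nabla w+cw)$. The first bound follows
from \eqref{e:w} and the Hardy inequality. For the second, the lower components
are handled by $\|f_-\|+\|Bf_-\|\leq C\|\rho f\|_1$. For the upper ones, the
Hardy inequality gives
$|\langle f_+,u_+\rangle|\leq2\|\rho f\|\,\|\nabla u_+\|$, and we integrate by
parts in $Bf_+=\sum_j\partial_j(x_jf_+)-\frac{3-c}{2}f_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:form}]
Normalize $\|\rho f\|_1=1$ and set
\[
u:=L_t^{-1}f,\qquad g:=(L_t^*)^{-1}f,\qquad
F(t):=\langle f,u\rangle=\langle g,f\rangle.
\]
We have to bound $F(0)$. Since $M$ is bounded, $F$ is $\Cc^1$ on $[0,1]$ and
$F'=\rmi\langle g,Mu\rangle$. We apply Lemma \ref{l:scaling} to $Y_t$. As
$\Dc Y_t=-M-\rmi\e N-\rmi t\,\Dc M$, it gives
\[
-\langle g,Mu\rangle=\langle Bf,u\rangle+\langle g,Bf\rangle
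+\rmi\e\langle g,Nu\rangle+\rmi t\langle g,(\Dc M)u\rangle.
\]
By \eqref{e:quad}, both $\e\|u\|^2+t[u]^2$ and $\e\|g\|^2+t[g]^2$ are at most
$C(1+|F|)$. With \eqref{e:bounds}, we obtain for $t\in(0,1]$
\[
|F'|\leq C\big([u]+[g]+\e\|g\|\,\|u\|+t[g][u]\big)
\leq\frac{C}{\sqrt t}\,(1+|F|).
\]
Therefore $1+|F(0)|\leq e^{2C}(1+|F(1)|)$. At $t=1$, the same two estimates give
$|F(1)|\leq C[u]\leq C'(1+|F(1)|)^{1/2}$, so $F(1)$ is bounded.
\end{proof}

\section{Main result}\label{s:main}

We now add a short range part, which may be singular.

\begin{theorem}\label{t:general}
Let $c\in[0,2)$ and $h\in L^\infty(S^2;\R)$. Let $W$ be a measurable function
with values in the Hermitian matrices, such that
$\langle Q\rangle^2W\in\Bc(\Hr^1,\Hr)$. Set
\[
V(x):=h(x/|x|)\langle x\rangle^{-c}+W(x),\qquad H_\gamma:=D_m+\gamma V.
\]
Let $\delta>0$ and $\Ic:=[-m-\delta,-m]\cup[m,m+\delta]$. There are $\kappa,C>0$
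such that, for $|\gamma|\leq\kappa$, the operator $H_\gamma$ is self-adjoint on
$\Hr^1$ and
\begin{equation}\label{e:general}
\sup_{\Re z\in\Ic,\ \Im z\neq0}
\big\|\langle Q\rangle^{-1}(H_\gamma-z)^{-1}\langle Q\rangle^{-1}
\big\|_{\Bc(\Hr,\Hr^1)}\leq C.
\end{equation}
Moreover, $H_\gamma$ has no eigenvalue in $\Ic$ and \eqref{e:kato} holds.
\end{theorem}

\begin{proof}
Self-adjointness for small $\gamma$ is the Kato--Rellich theorem. Set
$T_0:=\rho^{-1}(K_\gamma-z)^{-1}\rho^{-1}$ and
$T:=\rho^{-1}(H_\gamma-z)^{-1}\rho^{-1}$. Both belong to $\Bc(\Hr,\Hr^1)$.

Theorem \ref{t:form} gives \eqref{e:form} for $\Re z\in[m,m+\delta]$ and
$0<\Im z\leq1$. Complex conjugation gives it for $\overline z$. The matrices
$-\alpha_j$ and $-\beta$ also satisfy \eqref{e:clifford}, and
$-K_\gamma=(-\alpha)\cdot P+m(-\beta)-\gamma v$, so it holds for $-z$ and
$-\overline z$ too. By Lemma \ref{l:gain}, $T_0$ is uniformly bounded in
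$\Bc(\Hr,\Hr^1)$ for $\Re z\in\Ic$ and $0<|\Im z|\leq1$. The same is true for
$|\Im z|\geq1$, since then $\|(K_\gamma-z)^{-1}\|\leq1$ and
$\|K_\gamma(K_\gamma-z)^{-1}\|\leq2+|\Re z|$. Call the bound $C_0$. The
resolvent identity reads
\[
T=T_0-\gamma\,T_0\,(\rho^2W)\,T.
\]
If $\kappa C_0\|\rho^2W\|_{\Bc(\Hr^1,\Hr)}\leq1/2$, we get \eqref{e:general} with
$C=2C_0$.

The rest is classical. As $\e\downarrow0$, the operator
$-\rmi\e(H_\gamma-\lambda-\rmi\e)^{-1}$ tends strongly to
$E_{\{\lambda\}}(H_\gamma)$. Hence $\rho^{-1}E_{\{\lambda\}}(H_\gamma)\rho^{-1}=0$
for $\lambda\in\Ic$, and $\lambda$ is not an eigenvalue. Stone's formula then
gives $\|\rho^{-1}E_{J\cap\Ic}(H_\gamma)\rho^{-1}\|\leq C|J|/\pi$ for every
interval $J$. Kato's criterion, see \cite{Ka} or \cite[Theorem XIII.25]{RS},
states that if $H$ is self-adjoint, $Z$ is bounded and $\|ZE_J(H)Z^*\|\leq k|J|$
for all bounded intervals $J$, then
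$\int_\R\|Ze^{-\rmi tH}f\|^2dt\leq2\pi k\|f\|^2$. Taking
$Z=\rho^{-1}E_\Ic(H_\gamma)$ yields \eqref{e:kato}.
\end{proof}

The first example proves Theorem \ref{t:main}.

\begin{example}[Multi-center]\rm
For \eqref{e:H}, take $c=1$, $h=\sum_jz_j$ and
$W(x)=\sum_jz_j\big(|x-a_j|^{-1}-\langle x\rangle^{-1}\big)$. Since
$\big|\langle x\rangle-|x-a_j|\big|\leq1+|a_j|$, we have
\[
\langle x\rangle^2|W(x)|\leq C\sum_j\frac{\langle x\rangle}{|x-a_j|}
\leq C'\Big(1+\sum_j\frac1{|x-a_j|}\Big).
\]
The Hardy inequality at each $a_j$ shows that
$\langle Q\rangle^2W\in\Bc(\Hr^1,\Hr)$.
\end{example}

\begin{example}[Potentials with a short range virial]\label{ex:virial}\rm
Let $V=v_1+V_2$, where $V_2$ is Hermitian with
$\langle Q\rangle^2V_2\in\Bc(\Hr^1,\Hr)$, and $v_1$ is real, bounded and
Lipschitz. Suppose that, for some $c\in[0,2)$ and $c'\geq0$,
\begin{equation}\label{e:H2}
|x\cdot\nabla v_1(x)+cv_1(x)|\leq c'|x|^{-2}\quad\mbox{almost everywhere}.
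\end{equation}
For almost every $\omega\in S^2$ this says that
$|\partial_r(r^cv_1(r\omega))|\leq c'r^{c-3}$, which is integrable at infinity.
So $h(\omega):=\lim_{r\to\infty}r^cv_1(r\omega)$ exists, and
\[
|v_1(r\omega)-h(\omega)r^{-c}|\leq\frac{c'}{2-c}\,r^{-2}.
\]
Taking $r=1$ shows that $h$ is bounded. As $r^{-c}-\langle r\rangle^{-c}=O(r^{-2})$
for $r\geq1$, the function $\langle x\rangle^2(v_1-h\langle x\rangle^{-c})$ is
bounded. Theorem \ref{t:general} therefore applies to $V$.
\end{example}

\begin{remark}\label{r:H2}\rm
Example \ref{ex:virial} gives \cite[Theorem 4.1]{BG} with \eqref{e:H2} as
hypothesis {\rm(H2)}. Of their hypothesis {\rm(H1)}, only the boundedness of
$v_1$ and $\nabla v_1$ is used. The preprint prints {\rm(H2)} without the
absolute value. However, the proof of \cite[Proposition 3.1]{BG} bounds
$\gamma(x\cdot\nabla v_1+cv_1)$ from above for both signs of $\gamma$, and this
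is \eqref{e:H2}. Appendix \ref{s:app} shows that the one-sided inequality does
not imply the conclusion. We make no claim under that inequality for a single
threshold and a single sign of $\gamma$.
\end{remark}

The derivative gained in \eqref{e:general} allows singular weights.

\begin{theorem}\label{t:singular}
In the setting of Theorem \ref{t:general}, there is $C'$ such that, for
$|\gamma|\leq\kappa$,
\[
\sup_{\Re z\in\Ic,\ \Im z\neq0}
\big\|\langle P\rangle^{-1/2}|Q|^{-1}(H_\gamma-z)^{-1}|Q|^{-1}
\langle P\rangle^{-1/2}\big\|\leq C',
\]
the operator being defined on $\Hr^{1/2}$ and extended by continuity. Moreover,
\eqref{e:kato} holds with $C'$ in place of $C$ and
$\langle P\rangle^{-1/2}|Q|^{-1}$ in place of $\langle Q\rangle^{-1}$.
\end{theorem}

\begin{proof}
By the Hardy inequality, $X:=\rho|Q|^{-1}$ belongs to $\Bc(\Hr^1,\Hr)$. So
$S(z):=|Q|^{-1}(H_\gamma-z)^{-1}|Q|^{-1}=XTX$ is uniformly bounded in
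$\Bc(\Hr^1,\Hr)$. Since $\langle g,S(z)f\rangle=\langle S(\overline z)g,f\rangle$
on $\Hr^1$, it is also uniformly bounded in $\Bc(\Hr,\Hr^{-1})$, hence in
$\Bc(\Hr^{1/2},\Hr^{-1/2})$ by interpolation. The last assertion follows from
Stone's formula and Kato's criterion as above, with the bounded operator
$Z=\langle P\rangle^{-1/2}|Q|^{-1}E_\Ic(H_\gamma)$.
\end{proof}

\appendix
\section{A one-sided virial bound is not sufficient}\label{s:app}

Let $R_k:=k!$ and
\[
v_1(x):=\frac m4\sum_{k\geq1}R_k^{-1}\langle x/R_k\rangle^{-4}.
\]
This function is smooth, $\|v_1\|_\infty\leq m/2$, and $\nabla v_1$ is bounded.
Splitting the sum at $R_k=|x|$ shows that $v_1$, $x\cdot\nabla v_1$ and
$(x\cdot\nabla)^2v_1$ are $O(\langle x\rangle^{-1})$. Also
$x\cdot\nabla v_1\leq0$. Thus $v_1$ satisfies (H1) and the one-sided (H2) of
\cite[Theorem 4.1]{BG}, with $c=c'=0$.

\begin{proposition}
For $H_\gamma:=D_m+\gamma v_1$, the supremum in \eqref{e:main} is infinite for
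all $\kappa,\delta>0$.
\end{proposition}

\begin{proof}
Suppose it is at most $C$. Letting $\e\downarrow0$ at $\lambda=m$, we get
\begin{equation}\label{e:apriori}
\|\rho^{-1}u\|\leq C\|\rho(H_\gamma-m)u\|,\qquad
u\in\Cc_c^\infty(\R^3;\C^{2\nu}),\ |\gamma|\leq\kappa.
\end{equation}
In the sum defining $R_kv_1(R_ky)$, the terms of index larger than $k$
contribute $O(1/k)$, and those of smaller index $O(k^{-3}|y|^{-4})$. Hence, with
$\gamma_k:=-6/(m^2R_k)\to0$,
\[
2mR_k^2\,\gamma_kv_1(R_ky)\longrightarrow-3\langle y\rangle^{-4}
\quad\mbox{locally uniformly in }\R^3\setminus\{0\}.
\]
Take $\phi\in\Cc^\infty_c(\R^3\setminus\{0\})$ and a unit vector
$\xi\in\ker(\beta-1)$. Set $\phi_k:=\phi(\cdot/R_k)\xi$ and
$u_k:=\phi_k+D_0\phi_k/(2m)$. Then $(D_m-m)u_k=-\Delta\phi_k/(2m)$, and
$u_k(R_ky)\to\phi(y)\xi$ uniformly. Insert $u_k$ and $\gamma_k$ in
\eqref{e:apriori}, divide by $R_k^{1/2}$ and let $k\to\infty$. This gives
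\[
\big\||y|^{-1}\phi\big\|\leq\frac C{2m}
\big\||y|\big(\Delta+3\langle y\rangle^{-4}\big)\phi\big\|.
\]
But $(\Delta+3\langle y\rangle^{-4})\langle y\rangle^{-1}=0$. Choose
$\phi(y)=\langle y\rangle^{-1}\chi(y/r)(1-\chi(ry))$, where
$\chi\in\Cc^\infty_c(\R^3)$ equals $1$ near $0$. As $r\to\infty$, the right-hand
side is $O(r^{-1/2})$ and the left-hand side has a positive limit. This is a
contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AI} S.~Arita and K.~Ito, \emph{Elementary commutator method for the
Dirac equation with long-range perturbations}, arXiv:2511.08209.

\bibitem{BeG} A.~Berthier and V.~Georgescu, \emph{On the point spectrum of Dirac
operators}, J. Funct. Anal. \textbf{71} (1987), 309--338.

\bibitem{BG} N.~Boussaid and S.~Gol\'enia, \emph{Limiting absorption principle
for some long range perturbations of Dirac systems at threshold energies},
arXiv:0906.1495 (June 2009); Comm. Math. Phys. \textbf{299} (2010), 677--708.

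\bibitem{BM} A.~Boutet de Monvel and M.~M\u{a}ntoiu, \emph{The method of the
weakly conjugate operator}, in: Inverse and algebraic quantum scattering theory,
Lecture Notes in Phys. \textbf{488}, Springer, 1997, 204--226.

\bibitem{CFP} L.~Cossetti, L.~Fanelli and F.~Pizzichillo, \emph{Relativistic
virial operators}, arXiv:2603.22947.

\bibitem{FS} S.~Fournais and E.~Skibsted, \emph{Zero energy asymptotics of the
resolvent for a class of slowly decaying potentials}, Math. Z. \textbf{248}
(2004), 593--633.

\bibitem{GM} V.~Georgescu and M.~M\u{a}ntoiu, \emph{On the spectral theory of
singular Dirac type Hamiltonians}, J. Operator Theory \textbf{46} (2001),
289--321.

\bibitem{He} I.~Herbst, \emph{Spectral and scattering theory for Schr\"odinger
operators with potentials independent of $|x|$}, Amer. J. Math. \textbf{113}
(1991), 509--565.

\bibitem{IM} A.~Iftimovici and M.~M\u{a}ntoiu, \emph{Limiting absorption
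principle at critical values for the Dirac operator}, Lett. Math. Phys.
\textbf{49} (1999), 235--243.

\bibitem{Kalf} H.~Kalf, \emph{The virial theorem in relativistic quantum
mechanics}, J. Funct. Anal. \textbf{21} (1976), 389--396.

\bibitem{KOY} H.~Kalf, T.~Okaji and O.~Yamada, \emph{The Dirac operator with
mass $m_0\geq0$: non-existence of zero modes and of threshold eigenvalues}, Doc.
Math. \textbf{20} (2015), 37--64; erratum, 2017.

\bibitem{Ka} T.~Kato, \emph{Wave operators and similarity for some
non-selfadjoint operators}, Math. Ann. \textbf{162} (1966), 258--279.

\bibitem{Mo} E.~Mourre, \emph{Absence of singular continuous spectrum for
certain self-adjoint operators}, Comm. Math. Phys. \textbf{78} (1981), 391--408.

\bibitem{Pu} C.~R.~Putnam, \emph{Commutation properties of Hilbert space
operators and related topics}, Springer, 1967.

\bibitem{RS} M.~Reed and B.~Simon, \emph{Methods of modern mathematical physics
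IV: Analysis of operators}, Academic Press, 1978.

\bibitem{Ri} S.~Richard, \emph{Some improvements in the method of the weakly
conjugate operator}, Lett. Math. Phys. \textbf{76} (2006), 27--38.

\bibitem{Th} B.~Thaller, \emph{The Dirac equation}, Springer, 1992.

\end{thebibliography}

\end{document}
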